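\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cc}{\overline{C}_\delta}
\newcommand{\ad}{A_\delta}
\newcommand{\bd}{B_\delta}
\newcommand{\dhat}{\widehat{\delta}}
\newcommand{\ql}{\underline{q}}
\newcommand{\qu}{\overline{q}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Exact bounds for multivariate copulas with a given diagonal section}
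\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give explicit formulas for the exact upper and lower bounds for copulas of any dimension with a given diagonal section. More generally, we find both bounds when the values of the copula are prescribed, exactly or up to intervals, on an arbitrary totally ordered subset of the unit cube. As an application, we show that in every dimension the maximal asymmetry of copulas with a given diagonal section is the uniform distance between the two bounds.
\end{abstract}

\section{Introduction}

Suppose that we know the marginal distributions of $d$ random variables and the distribution of their maximum. What can be said about their joint distribution function? For uniform marginals this is the problem of finding exact pointwise bounds for $d$-variate copulas with a given diagonal section $\delta$. For general marginals the diagonal is replaced by a \emph{chain}, i.e., a totally ordered subset of the unit cube.

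For $d=2$ the answer is known. The lower bound is the Bertino copula \cite{FrNe02}, and Tankov \cite{Ta11} found the exact lower bound on general chains. The question about the upper bound, raised in \cite{NeQuRoUb}, was settled by Kokol Bukov\v{s}ek, Moj\v{s}kerc and Stopar \cite{KMS}. With $\dhat(t)=t-\delta(t)$ and $\mathrm{TV}$ denoting total variation, their bound at a point $(x_1,x_2)$ with $x_1\le x_2$ is
\begin{equation}\label{eq:KMS}
\min\Big\{x_1,\ x_2-\tfrac12\big(\dhat(x_1)+\dhat(x_2)+\mathrm{TV}_{x_1}^{x_2}(\dhat)\big)\Big\}.
\end{equation}
Ouyang, Sun and Zhang \cite{OSZ} extended this formula to bivariate curvilinear sections. Further bivariate results on tracks and sub-tracks can be found in \cite{OmSk,XiZo}.

For $d\ge3$ less is known. The existence of copulas with given values on the diagonal or on a track is treated in \cite{CuTh01,Ja09,An26}, and copulas with given values at one or two points in \cite{KlEA}. Lux and Papapantoleon \cite{LuPa17} obtained the exact bounds for \emph{quasi}-copulas with given values on a compact set, but these need not be exact for copulas. Bartl, Kupper, Lux and Papapantoleon \cite{BKLP} proved a transport duality for the problem with a given law of the maximum, and evaluated the upper bound for relaxed classes in which the marginals are not fixed. We know of no formula for the exact upper bound for copulas with a general diagonal section in any dimension $d\ge3$.

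The purpose of this paper is to solve the problem in all dimensions. We show that, for every diagonal section $\delta$, the possible values of $C(x)$ fill the interval with endpoints
$$\max_{0\le t\le1}\Big\{\delta(t)-\sum_{i=1}^d(t-x_i)^+\Big\}
\quad\text{and}\quad
\min_{\min_i x_i\le t\le 1}\Big\{t-\int_0^t\big(\delta'(s)-\#\{i\colon x_i>s\}\big)^+ds\Big\}.$$
This is a special case of our main result, Theorem~\ref{th:main}, which holds for every chain and allows the values on the chain to be known only up to intervals. Interval data are of interest already for $d=2$, since \eqref{eq:KMS} does not depend continuously on $\delta$ \cite[Example~3.10]{KMS}.

We take from \cite{KMS} the idea that the upper bound is governed by a variation. The proof of exactness has to be different, however. In \cite{KMS} one copula attains the bound on the whole triangle $x_1\le x_2$, and we prove that for $d\ge3$ no analogous copula exists unless $\delta$ is the identity. We construct instead a copula that attains the upper bound at one given point and the lower bound at another. This also yields the maximal asymmetry of copulas with a given diagonal section, which was computed for $d=2$ in \cite{KMS}.

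Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:chain} contains the bounds for general chains, Section~\ref{sec:diag} specializes them to the diagonal, and Section~\ref{sec:asy} deals with asymmetry.

\section{Preliminaries}\label{sec:pre}

Let $d\ge2$ and $\II=[0,1]$. Monotonicity is always meant in the weak sense. On $\RR^d$ the order, the minimum $\land$, the maximum $\lor$ and the positive part $x^+$ are taken coordinatewise. We write $|x|=\sum_i|x_i|$, $M(x)=\min_ix_i$, $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$.

A \emph{copula} is the distribution function $C\colon\II^d\to\II$ of a random vector with uniform marginals on $\II$. The set $\CC$ of copulas is convex and compact in the supremum norm. Every copula satisfies $C\le M$ and
\begin{equation}\label{eq:lip}
C(v)-C(u)\le|(v-u)^+|\qquad\text{for all }u,v\in\II^d.
\end{equation}

\begin{definition}
A \emph{chain} is a totally ordered set $S\subseteq\II^d$ containing $\zero$ and $\one$. A function $q\colon S\to\II$ is \emph{admissible} if $q\le M$, $q(\one)=1$, and $0\le q(v)-q(u)\le|v-u|$ for all $u\le v$ in $S$.
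\end{definition}

The restriction of a copula to a chain is admissible. The converse is also known \cite{CuTh01,An26}, and it will follow again from Theorem~\ref{th:two}. In particular, $\delta\colon\II\to\II$ is the \emph{diagonal section} $t\mapsto C(t\one)$ of some copula if and only if it is increasing and $d$-Lipschitz, $\delta(t)\le t$ for all $t$, and $\delta(1)=1$. We denote the set of copulas with diagonal section $\delta$ by $\CC_\delta$ and its pointwise supremum by $\cc$. We also put $\dhat(t)=t-\delta(t)$ and
$$\ad(x)=\min\Big\{M(x),\min_{t\in\II}\Big(\delta(t)+\sum_i(x_i-t)^+\Big)\Big\},\qquad
\bd(x)=\max_{t\in\II}\Big(\delta(t)-\sum_i(t-x_i)^+\Big).$$
These are the quasi-copula bounds of \cite{LuPa17}. For $d=2$ the function $\bd$ is always a copula, the Bertino copula \cite{FrNe02}.

\begin{definition}\label{def:bounds}
Let $\ql\le\qu$ be admissible functions on a chain $S$. For $x\in\II^d$ and $z\in S$ let
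$$V_x(z)=\sup\sum_{k=1}^n\Big(\ql(v^k)-\qu(u^k)-|x\land v^k|+|x\land u^k|\Big),$$
where the supremum runs over $n\ge0$ and points $u^1\le v^1\le\dots\le u^n\le v^n\le z$ of $S$. Define
$$\Phi(x)=\inf_{z\in S}\big(M(x\lor z)-V_x(z)\big),\qquad
\Psi(x)=\sup_{z\in S}\big(\ql(z)-|(z-x)^+|\big).$$
\end{definition}

When we speak of a single admissible function $q$, we mean $\ql=\qu=q$. Then $V_x(z)$ is the positive variation of $u\mapsto q(u)-|x\land u|$ along $S$ from $\zero$ to $z$. If $S$ consists of points $\zero=z^0\le\dots\le z^n=\one$, this gives
\begin{equation}\label{eq:Vfinite}
V_x(z^r)=\sum_{k=1}^r\Big(q(z^k)-q(z^{k-1})-|x\land z^k|+|x\land z^{k-1}|\Big)^+.
\end{equation}
Note that passing to a subchain can only increase $\Phi$ and decrease $\Psi$.

\section{Copulas with prescribed values on a chain}\label{sec:chain}

We begin by showing that $\Psi$ and $\Phi$ are bounds. The lower one is the bound of \cite{Ta11,LuPa17}. The rest of the section proves that both are attained.

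\begin{proposition}\label{pr:bound}
If a copula $C$ satisfies $\ql\le C\le\qu$ on $S$, then $\Psi\le C\le\Phi$ on $\II^d$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:lip}. Let $U$ have distribution function $C$ and write $E(w)=\{U\le w\}$. For $u\le v$ in $S$ the event $E(v)\setminus(E(u)\cup E(x))$ has probability
$$C(v)-C(u)-\big(C(x\land v)-C(x\land u)\big)\ge\ql(v)-\qu(u)-|x\land v|+|x\land u|.$$
For pairs $(u^k,v^k)$ as in Definition~\ref{def:bounds} these events are disjoint and contained in $E(z)\setminus E(x)$. Therefore
$$C(x)+V_x(z)\le\PP\big(E(x)\cup E(z)\big)\le C(x\lor z)\le M(x\lor z).\qedhere$$
\end{proof}

The next theorem is the key to all that follows.

\begin{theorem}\label{th:two}
Let $q$ be an admissible function on a chain $S$, and let $x,y\in\II^d$. Suppose that some $p\in S$ satisfies
\begin{equation}\label{eq:p}
x\land y\le p\le x\lor y.
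\end{equation}
Then there is a copula $C$ with $C=q$ on $S$, $C(x)=\Phi(x)$ and $C(y)=\Psi(y)$.
\end{theorem}

\begin{remark}
Imagine that $z$ moves along $S$, and that the mass entering the box $[\zero,z]$ is assembled from pieces of the $d$ marginals. One coordinate of the entering mass must be new, while the others are taken from the marginal mass left over so far. This description underlies the known existence proofs, see \cite{Ja09,An26}. The extremal problem is to decide which leftovers to use. To make $C(x)$ large we must save enough pieces below $x$. To make $C(y)$ small we must spend the pieces above $y$ one at a time. Condition \eqref{eq:p} makes these two aims compatible.
\end{remark}

We first treat rational data. Since all formulas are homogeneous, we may multiply all points and values by a common denominator $N$. Thus, in the next two lemmas, $S$ is a chain in $\{0,\dots,N\}^d$ from $\zero$ to $N\one$, the admissible function $q$ has integer values with $q(N\one)=N$, and $x,y\in\{0,\dots,N\}^d$ and $p\in S$ satisfy \eqref{eq:p}.

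We call $S$ a \emph{path} if each step between consecutive points raises one coordinate by $1$. A step that raises coordinate $i$ to the value $m$ is said to \emph{release the label $m$} in coordinate $i$. So in each coordinate the labels $1,\dots,N$ are released in increasing order. The label $m$ in coordinate $i$ is \emph{$x$-low} if $m\le x_i$ and \emph{$x$-high} otherwise, and similarly for $y$. A step is \emph{active} if $q$ increases by $1$ in it, and the label released in an active step is its \emph{key}. There are $N$ active steps. By \eqref{eq:Vfinite}, on a path
\begin{equation}\label{eq:count}
V_x(z)=\#\{\text{active steps up to $z$ with an $x$-high key}\}.
\end{equation}

\begin{lemma}\label{le:refine}
There are a path $\widetilde S\supseteq S$ and an admissible integer-valued extension $\qt$ of $q$ to $\widetilde S$ whose bounds satisfy $\widetilde\Phi(x)\ge\Phi(x)$ and $\widetilde\Psi(y)\le\Psi(y)$.
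\end{lemma}

\begin{proof}
For consecutive points $z\le z'$ of $S$ put
$$w=z\lor(x\land z'),\qquad \qt(w)=\min\{q(z'),\ q(z)+|w-z|,\ M(w)\}.$$
Admissibility of $q$ gives $q(z)\le\qt(w)\le q(z)+|w-z|$ and $q(z')-|z'-w|\le\qt(w)\le q(z')$. Join $z$ to $w$, and $w$ to $z'$, by arbitrary unit steps. On each of these two legs, with endpoints $s\le s'$, define
\begin{equation}\label{eq:interp}
\qt(u)=\max\{\qt(s),\ \qt(s')-|s'-u|\}.
\end{equation}
This agrees with the values at the endpoints, has increments $0$ or $1$, and is at most $M(u)$. Hence $\qt$ is admissible. The first leg releases only $x$-low labels, and the second only $x$-high labels.

\emph{The lower bound.} Let $\psi(u)=\qt(u)-|(u-y)^+|$. By \eqref{eq:interp} we have $\psi(u)\le\max\{\psi(s),\psi(s')\}$ on each leg, so it suffices to show that $\psi(w)\le\max\{\psi(z),\psi(z')\}$. Either $z'\le p$ or $p\le z$. In the first case \eqref{eq:p} shows that the labels on the second leg are $y$-low, so $\psi(w)\le\psi(z')$. In the second case \eqref{eq:p} shows that the labels on the first leg are $y$-high, so $\psi(w)\le\psi(z)$.

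\emph{The upper bound.} Let $K=\Phi(x)$, and let $\Vt_x$ be the variation for $\qt$. We must show that
\begin{equation}\label{eq:goal}
M(x\lor u)-\Vt_x(u)\ge K\qquad\text{for all }u\in\widetilde S.
\end{equation}
We go through the pairs $z\le z'$ in order, assuming inductively that $\Vt_x(z)=V_x(z)$. On the first leg $\Vt_x(u)=V_x(z)$, so \eqref{eq:goal} holds there. On the second leg $\Vt_x(u)=V_x(z)+\qt(u)-\qt(w)$ by \eqref{eq:count}. There are two cases.

Suppose that $\qt(w)=\min\{q(z'),q(z)+|w-z|\}$. Since $|w-z|=|x\land z'|-|x\land z|$, formula \eqref{eq:Vfinite} gives $\Vt_x(z')=V_x(z')$. By \eqref{eq:interp}, on the second leg $\Vt_x(u)$ equals $V_x(z)$ or $V_x(z')-|z'-u|$. As $M(x\lor u)$ is at least $M(x\lor z)$ and at least $M(x\lor z')-|z'-u|$, we get \eqref{eq:goal}, and the induction continues.

Otherwise $\qt(w)=w_i<q(z')\le z'_i$ for some $i$. Then $w_i=x_i\lor z_i$, so
$$\qt(w)-\Vt_x(w)\ge M(x\lor z)-V_x(z)\ge K.$$
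By \eqref{eq:count} the function $\qt-\Vt_x$ is increasing along the path. Since $M(x\lor u)\ge\qt(u)$, this proves \eqref{eq:goal} for all $u\ge w$ at once.
\end{proof}

\begin{lemma}\label{le:path}
Suppose that $S$ is a path. There are points $u^1,\dots,u^N\in\{1,\dots,N\}^d$ that use every label of every coordinate exactly once, such that $n(w)=\#\{k\colon u^k\le w\}$ satisfies
$$n=q\ \text{ on }S,\qquad n(x)\ge\Phi(x),\qquad n(y)\le\Psi(y).$$
\end{lemma}

\begin{proof}
We build $u^k$ at the $k$-th active step, whose endpoint we denote by $a^k$. In the coordinate raised by this step we use the key. In every other coordinate $j$ we use an \emph{available} label, i.e., one that has been released and not yet used. One exists, since $a^k_j\ge q(a^k)=k$. Whatever the choices, $u^k\le z$ holds for $z\in S$ exactly when $a^k\le z$. Hence $n=q$ on $S$.

\emph{Step 1: permitted labels.} Let $K=\Phi(x)$. By \eqref{eq:count} we have $V_x\le q\le M$, so $K$ is a non-negative integer. Taking $z=\zero$ and $z=N\one$ in the definition of $\Phi$, we see that $K\le M(x)$ and that at least $K$ active steps have an $x$-low key. \emph{Mark} the first $K$ of these steps.

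Just before an active step, let $R$ be the number of marked steps not yet carried out, and let $G_j$ be the number of unused $x$-low labels in coordinate $j$, released or not. We will maintain the inequalities
\begin{equation}\label{eq:inv}
G_j\ge R\qquad(j=1,\dots,d),
\end{equation}
which hold at the start. Call coordinate $j$ \emph{tight} if $G_j=R$. In a coordinate $j$ not containing the key, we declare the following available labels \emph{permitted}:
\begin{itemize}
\item at a marked step, the $x$-low ones;
\item at an unmarked step, the $x$-high ones if $j$ is tight, and all of them otherwise.
\end{itemize}
Using permitted labels preserves \eqref{eq:inv}. Indeed, a marked step lowers $R$ and every $G_j$ by $1$. At an unmarked step either $R=0$, or the key is $x$-high and no tight coordinate loses an $x$-low label. It also makes $u^k\le x$ at each marked step, so that $n(x)\ge K$.

We check that a permitted label exists. At a marked step $G_j\ge R\ge1$, so the smallest unused label is $x$-low. It is available because some label is. Now consider an unmarked step, say the $k$-th active one, and a tight coordinate $j$. If $R=0$, every available label is $x$-high. If $R\ge1$, all active steps so far with an $x$-low key were marked, so by \eqref{eq:count} and the definition of $K$,
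$$k=K-R+V_x(a^k)\le(x_j\lor a^k_j)-R.$$
Hence at least $R+1$ of the labels $1,\dots,x_j\lor a_j^k$ are unused. Only $R$ of them are $x$-low. Any other one lies in $(x_j,a^k_j]$, so it is permitted.

\emph{Step 2: the choice.} We choose among the permitted labels as follows.
\begin{enumerate}[$(a)$]
\item If the key is $y$-low and a $y$-high label is available in some other coordinate, use a permitted $y$-high label in one such coordinate.
\item In each remaining coordinate use a permitted $y$-low label if there is one. Otherwise use any permitted label, and call this choice \emph{forced}.
\end{enumerate}
To see that $(a)$ is possible, note first that by \eqref{eq:p} a label in coordinate $i$ that is both $x$-low and $y$-low is at most $p_i$. Since $p$ lies on the path,
\begin{equation}\label{eq:before}
\text{if the $k$-th active step is marked and has a $y$-low key, then } a^k\le p.
\end{equation}
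In that situation every label released in coordinate $j$ is at most $p_j\le x_j\lor y_j$. So every available $y$-high label is $x$-low, and hence permitted. At an unmarked step, Step 1 shows that the largest available label is always permitted, and it is $y$-high if any available label is.

\emph{Step 3: the value at $y$.} If $n(y)=0$, we are done because $\Psi\ge0$. Otherwise let $k$ be the largest index with $u^k\le y$. We claim that no choice was forced at an active step $l<k$.

Suppose that the $y$-high label $h$ was forced in coordinate $j$ at step $l$. The label $m=u^k_j$ satisfies $m\le y_j<h$, so it was available at step $l$. Being $y$-low, it was not permitted. Step $l$ cannot be marked, for then $h$, and with it $m$, would be $x$-low. So step $l$ is unmarked, $j$ is tight, $m$ is $x$-low and $h$ is $x$-high. In particular,
$$a^k_j\ge h>x_j\lor y_j\ge p_j.$$
By \eqref{eq:inv} a tight coordinate stays tight, and its $x$-low labels are afterwards used only at marked steps. Since $m$ is used at step $k$, that step is marked. Its key is $y$-low, so $a^k\le p$ by \eqref{eq:before}. This contradiction proves the claim.

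It follows that each of $u^1,\dots,u^k$ contains at most one $y$-high label. As $u^k\le y$, rule $(a)$ did not apply at step $k$. So all $|(a^k-y)^+|$ of the $y$-high labels released by then had already been used. Therefore
$$n(y)=k-|(a^k-y)^+|=q(a^k)-|(a^k-y)^+|\le\Psi(y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
By Proposition~\ref{pr:bound} it suffices to find a copula with
\begin{equation}\label{eq:want}
C=q\text{ on }S,\qquad C(x)\ge\Phi(x),\qquad C(y)\le\Psi(y).
\end{equation}
If $S$ is finite and all data are rational, apply Lemma~\ref{le:refine} and then Lemma~\ref{le:path}. Spread mass $1/N$ uniformly over each cube $[(u^k-\one)/N,u^k/N]$. The result is a copula with $C(w/N)=n(w)/N$ at all integer points $w$, so it satisfies \eqref{eq:want}.

Next let $S=\{z^0\le\dots\le z^n\}$ be any finite chain, with $p=z^m$. For every $i$ fix one of the relations $x_i\le p_i\le y_i$ and $y_i\le p_i\le x_i$ that holds. These relations, the order of the points and admissibility are linear conditions with integer coefficients on the tuple $((z^k)_k,(q(z^k))_k,x,y)$. They define a polytope in which rational points are dense. By \eqref{eq:Vfinite}, $\Phi(x)$ and $\Psi(y)$ are continuous functions of the tuple. So \eqref{eq:want} follows from the rational case, the compactness of $\CC$ and \eqref{eq:lip}.

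Finally, let $S$ be arbitrary. For a finite subchain $T\ni p$ consider the copulas with $C=q$ on $T$, $C(x)\ge\Phi(x)$ and $C(y)\le\Psi(y)$, where $\Phi$ and $\Psi$ still refer to $S$. This set is closed, and it is nonempty by the finite case. These sets have the finite intersection property, so some copula lies in all of them.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{th:main}
Let $d\ge2$, let $S\subseteq\II^d$ be any chain, and let $\ql\le\qu$ be admissible functions on $S$. Then for every $x\in\II^d$
$$\{C(x)\colon C\in\CC,\ \ql\le C\le\qu\text{ on }S\}=[\Psi(x),\Phi(x)].$$
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:bound} and convexity we only need to attain the endpoints. Theorem~\ref{th:two}, applied to $q=\ql$, the pair of points $(\one,x)$ and $p=\one$, attains $\Psi(x)$. Applied to the pair $(x,\zero)$ and $p=\zero$, it attains $\Phi(x)$ when $\ql=\qu$.

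For general $\ql\le\qu$, the finite intersection argument above lets us assume that $S$ is finite. Write $\sigma(z)=|x\land z|$. Put $q(\zero)=0$ and, for consecutive points $z\le z'$, let $q(z')$ be the point of $[\ql(z'),\qu(z')]$ nearest to $q(z)+\sigma(z')-\sigma(z)$. Since $\ql$ and $\qu$ are admissible, we have $q(z)\le q(z')\le q(z)+|z'-z|$, and so $q$ is admissible. Let $V^q_x$ be the variation for $q$. By the case already treated, it suffices to show that $V_x^q\le V_x$.

We use induction along $S$. If $V^q_x(z')=V^q_x(z)$, the inequality at $z'$ follows because $V_x$ is increasing. Otherwise $q(z')>q(z)+\sigma(z')-\sigma(z)$, which means that $q(z')=\ql(z')$. Let $u\le z$ be the last point with $q(u)=\qu(u)$; there is one, as $q(\zero)=\qu(\zero)$. The function $q-\sigma$ can decrease only in a step that ends at a point where $q=\qu$. So it is increasing from $u$ to $z'$, and
$$V^q_x(z')=V^q_x(u)+\ql(z')-\qu(u)-\sigma(z')+\sigma(u)\le V_x(z'),$$
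where we used $V_x^q(u)\le V_x(u)$ and the definition of $V_x$.
\end{proof}

\begin{remark}\label{re:general}
$(i)$ Admissibility is not a restriction. If a condition $\alpha\le C\le\beta$ on $S$ is met by some copula, then by \eqref{eq:lip} it is equivalent to $\ql\le C\le\qu$ for the admissible functions
\begin{align*}
\ql(z)&=\max\Big\{(|z|-d+1)^+,\ \sup_{u\in S}\big(\alpha(u)-|(u-z)^+|\big)\Big\},\\
\qu(z)&=\min\Big\{M(z),\ \inf_{u\in S}\big(\beta(u)+|(z-u)^+|\big)\Big\}.
\end{align*}

$(ii)$ Let $F_1,\dots,F_d$ be arbitrary marginal distribution functions. By Sklar's theorem, prescribing the distribution function of the maximum amounts to prescribing the copula at the points $(F_1(t),\dots,F_d(t))$, $t\in\RR$, which lie on a chain. So Theorem~\ref{th:main} answers the question asked at the start of the paper.

$(iii)$ The set $S$ cannot be arbitrary. For $d=3$, the conditions $C(\frac12,\frac12,1)=C(\frac12,1,\frac12)=0$ force $C(1,\frac12,\frac12)=\frac12$, while the formula for $\Psi$ gives $0$.
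\end{remark}

\section{Multivariate copulas with prescribed diagonal section}\label{sec:diag}

For $x\in\II^d$ and $s\in\II$ let $N_x(s)=\#\{i\colon x_i>s\}$.

\begin{theorem}\label{th:diag}
For every $d\ge2$, every diagonal section $\delta$ and every $x\in\II^d$ we have $\{C(x)\colon C\in\CC_\delta\}=[\bd(x),\cc(x)]$, and
\begin{equation}\label{eq:diag}
\cc(x)=\min_{t\in[M(x),1]}\Big\{t-\int_0^t(\delta'-N_x)^+\Big\}
=\min_{t\in[M(x),1]}\Big\{\dhat(t)+\int_0^t\min\{\delta',N_x\}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} to the main diagonal, for which $\Psi=\bd$. The function $s\mapsto\delta(s)-|x\land s\one|$ is Lipschitz with derivative $\delta'-N_x$ almost everywhere. So its positive variation is $V_x(t\one)=\int_0^t(\delta'-N_x)^+$. This vanishes for $t\le M(x)$, because $\delta'\le d$. Since $M(x\lor t\one)=\max\{M(x),t\}$, the first formula follows. The second uses $(\delta'-N_x)^+=\delta'-\min\{\delta',N_x\}$.
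\end{proof}

Let $x_1\le\dots\le x_d$. The expression minimized in \eqref{eq:diag} is increasing on $[x_1,x_2]$, where $N_x=d-1$. On $[x_d,1]$ it equals $\dhat(t)$ plus a constant. So if $x_2=x_d$, only $t=x_1$ and $t=1$ matter:
\begin{equation}\label{eq:abb}
\cc(a,b,\dots,b)=\min\Big\{a,\ \delta(a)+\int_a^b\min\{\delta',d-1\}\Big\}\qquad(a\le b).
\end{equation}
For $d=2$ we have $\min\{\delta',1\}=1-\frac12(\dhat'+|\dhat'|)$, and \eqref{eq:abb} becomes \eqref{eq:KMS}. For $d\ge3$ the intermediate values of $t$ are needed.

\begin{example}
Let $d=3$, $x=(0.3,0.3,0.8)$, and let $\delta$ be the piecewise linear function through $(0,0)$, $(0.3,0)$, $(0.4,0.3)$, $(0.9,0.8)$ and $(1,1)$. The expression in \eqref{eq:diag} equals $0.3$ at $t=0.3$ and $0.5$ at $t=1$, but its minimum is $0.2$, at $t=0.4$. We obtain
$$\bd(x)=0.1,\qquad\cc(x)=0.2,\qquad\ad(x)=0.3.$$
Here $\dhat$ is unimodal, a condition that implies $\cc=\ad$ when $d=2$ \cite[Theorem~32]{NeQuRoUb}.
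\end{example}

We do not characterize the equality $\cc=\ad$ for $d\ge3$. The following sufficient condition covers, for instance, the diagonal sections $t^\theta$, $1\le\theta\le d$.

\begin{corollary}\label{co:convex}
If $\delta$ is convex, then $\cc=\ad$.
\end{corollary}

\begin{proof}
The function $\delta'-N_x$ is increasing, so the expression in \eqref{eq:diag} is concave in $t$, and its minimum is at an endpoint. At $t=M(x)$ it equals $M(x)$. At $t=1$ it equals $\int_0^1\min\{\delta',N_x\}$. Since $\delta'-N_x$ changes sign at most once, from negative to positive, this is $\min_t\big(\int_0^t\delta'+\int_t^1N_x\big)=\min_t\big(\delta(t)+\sum_i(x_i-t)^+\big)$.
\end{proof}

For $d=2$ there is always a copula equal to $\cc$ on the triangle $x_1\le x_2$, and $\cc$ is itself a copula for many $\delta$ \cite[Theorems~3.3 and 3.8]{KMS}. Both facts are special to two dimensions.

\begin{theorem}\label{th:nocopula}
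For $d\ge3$ and a diagonal section $\delta$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\cc$ is a copula,
\item some copula equals $\cc$ on the simplex $\{x\in\II^d\colon x_1\le\dots\le x_d\}$,
\item $\delta(t)=t$ for all $t\in\II$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $(iii)$ holds, then $\cc=M$, so $(iii)\Rightarrow(i)\Rightarrow(ii)$. Suppose that $C$ is a copula as in $(ii)$ and that $\dhat$ is not identically zero. For $a\le t$ put
$$f_a(t)=\delta(a)+\int_a^t\min\{\delta',1\}+\dhat(t),$$
and let $\Gamma=\{a\in\II\colon\cc(a,\dots,a,1)=a\}$. This set is closed, and by \eqref{eq:diag} we have $a\in\Gamma$ if and only if $f_a\ge a$ on $[a,1]$. Using $\min\{\delta',1\}\ge\delta'/d$ and $\dhat(t)\ge\dhat(t)/d$, we get
\begin{equation}\label{eq:fa}
f_a(t)\ge\delta(a)+\int_a^c\min\{\delta',1\}+\frac{\dhat(c)}{d}\qquad(a\le c\le t).
\end{equation}

Choose $c_0$ with $\varepsilon=\dhat(c_0)/d>0$, and let $a_0$ be the largest point of $[0,c_0]$ with $\dhat(a_0)=\varepsilon$. Then $f_{a_0}\ge\delta(a_0)+\varepsilon=a_0$. On $[a_0,c_0]$ this holds because $\dhat\ge\varepsilon$ there, and on $[c_0,1]$ it follows from \eqref{eq:fa}. So the compact set $\{a\in\Gamma\colon\dhat(a)\ge\varepsilon\}$ is nonempty. Let $a$ be its largest element. Since $\delta(a)<a$, there is $c>a$ with $\delta(c)=a$.

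Let $U$ have distribution function $C$. As $C(a,\dots,a,1)=a$, the events $\{U_i\le a\}$, $i\le d-1$, coincide almost surely. Hence $C(a,c,\dots,c)=C(a,\dots,a,c)$. We evaluate the left side by \eqref{eq:abb}, where the second term is at most $\delta(c)=a$. We bound the right side by taking $t=1$ in \eqref{eq:diag}. This gives
$$\int_a^c\min\{\delta',d-1\}\le\int_a^c\min\{\delta',1\}.$$
Since $d-1>1$, it follows that $\delta'\le1$ almost everywhere on $[a,c]$.

Now put $b=a+\dhat(c)/d=a+(c-a)/d$, so that $a<b<c$. For $t\in[b,c]$ we have $f_b(t)=t\ge b$. For $t\ge c$, inequality \eqref{eq:fa} gives $f_b(t)\ge\delta(c)+\dhat(c)/d=b$. Thus $b\in\Gamma$. Moreover $\dhat(b)\ge\dhat(a)\ge\varepsilon$, which contradicts the choice of $a$.
\end{proof}

The lower bound behaves differently. The next criterion is due to Arias-Garc\'ia, De Meyer and De Baets \cite{ADD} for the diagonal sections that they call regular. We include a short proof valid for all $\delta$. By Theorem~\ref{th:diag}, the criterion decides when $\CC_\delta$ has a least element.

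\begin{proposition}
Let $d\ge3$. Then $\bd$ is a copula if and only if $\delta$ is $\frac{d}{d-1}$-Lipschitz.
\end{proposition}

\begin{proof}
Let $\bd$ be the distribution function of a random vector $U$, which is then exchangeable. Consider the relatively open set
$$O=\{a\in\II\colon\delta(t)-\delta(a)>2(t-a)\text{ for some }t>a\}.$$
For $a\in O$ there is $t>a$ with $\bd(a,a,1,\dots,1)=\delta(t)-2(t-a)$. Put $L=\{U\le t\one\}$ and $E_i=\{a<U_i\le t\}$. Then
$$\delta(t)-2(t-a)=\PP(U_1\le a,U_2\le a)\ge\delta(t)-\PP\big(L\cap(E_1\cup E_2)\big).$$
So, up to null sets, $E_1$ and $E_2$ are disjoint subsets of $L$. By exchangeability the same holds for all $E_i$, whence $\delta(t)-\delta(a)=d(t-a)$. Thus $\delta$ has right derivative $d$ throughout $O$. If $O$ were nonempty, $\delta$ would have slope $d>2$ on a maximal open interval contained in $O$. The left endpoint of this interval would belong to $O$, and so it would be $0$. This contradicts $\delta(t)\le t$.

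Hence $O=\emptyset$ and $\bd(a,a,1,\dots,1)=\delta(a)$ for all $a$. By exchangeability, the second smallest coordinate of $U$ almost surely equals the largest. So at least $d-1$ coordinates equal the maximum, and for $a<t$ we obtain $(d-1)(\delta(t)-\delta(a))\le\sum_i\PP(a<U_i\le t)=d(t-a)$.

Conversely, let $\delta'\le\frac d{d-1}$, so that $\delta'\le2$ and $(\delta'-1)^+\le\delta'/d$. For $x_1\le\dots\le x_d$ we then have $\bd(x)=x_1-\min_{[x_1,x_2]}\dhat=B(x_1,x_2)$, where $B$ is the bivariate Bertino copula with diagonal section $\delta$. Let $(X,Y)$ have distribution function $B$, and put $\eta(t)=\PP(X<Y\le t)$. For $s<t$,
$$\PP(X\le s<Y\le t)=\dhat(s)-\min_{[s,t]}\dhat\le\int_s^t(\delta'-1)^+\le\frac{\delta(t)-\delta(s)}d.$$
Summing over partitions with mesh tending to $0$ shows that $\delta-d\eta$ is increasing. Place on the main diagonal the measure with distribution function $\delta-d\eta$. For each $i$ add the law, restricted to the event $\{X<Y\}$, of the vector with $X$ in position $i$ and $Y$ elsewhere. The total measure is symmetric, and for $x_1\le\dots\le x_d$ the mass of $[\zero,x]$ is
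$$\delta(x_1)-d\eta(x_1)+(d-1)\eta(x_1)+\PP(X<Y,X\le x_1,Y\le x_2)=B(x_1,x_2).$$
So $\bd$ is a distribution function. Its marginals are uniform because $B(a,1)=a$.
\end{proof}

\section{Maximal asymmetry of multivariate copulas with a given diagonal section}\label{sec:asy}

For a permutation $\pi$ of $\{1,\dots,d\}$ write $x_\pi=(x_{\pi(1)},\dots,x_{\pi(d)})$.

\begin{definition}
The \emph{asymmetry} of a copula $C$ is $\mu(C)=\max_{x,\pi}|C(x)-C(x_\pi)|$. For a diagonal section $\delta$ let $\mu_\delta=\sup\{\mu(C)\colon C\in\CC_\delta\}$.
\end{definition}

Harder and Stadtm\"uller \cite{HaSt} showed that the maximum of $\mu$ over all copulas is $\frac{d-1}{d+1}$. For $d=2$ the value $\mu_\delta$ was found in \cite[Section~4]{KMS} by splicing the two bounds along the diagonal into one copula. Theorem~\ref{th:nocopula} rules out such a splice for $d\ge3$, but Theorem~\ref{th:two} replaces it.

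\begin{theorem}\label{th:asy}
For every $d\ge2$, every diagonal section $\delta$ and every $x\in\II^d$,
$$\max_{C\in\CC_\delta}\max_\pi|C(x)-C(x_\pi)|=\cc(x)-\bd(x).$$
Consequently, the supremum $\mu_\delta$ is attained, and
$$\mu_\delta=\max_{x\in\II^d}\big(\cc(x)-\bd(x)\big),$$
which is the diameter of $\CC_\delta$ in the supremum norm.
\end{theorem}

\begin{proof}
Both bounds are symmetric, so $|C(x)-C(x_\pi)|\le\cc(x)-\bd(x)$ for all $C\in\CC_\delta$. For the converse we may assume that $x_1\le\dots\le x_d$. Let $y=(x_d,\dots,x_1)$ and $m=x_{\lceil d/2\rceil}$. For every $i$, the number $m$ lies between $x_i$ and $x_{d+1-i}$. Hence $p=m\one$ satisfies \eqref{eq:p}. Theorem~\ref{th:two} provides $C\in\CC_\delta$ with $C(x)=\cc(x)$ and $C(y)=\bd(y)=\bd(x)$. The remaining claims follow from Theorem~\ref{th:diag} and the continuity of $\cc-\bd$.
\end{proof}

For $d=2$ this maximum is reduced in \cite{KMS} to a problem in one variable. We have no such reduction in general, but the formula can be evaluated in concrete cases.

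\begin{example}
Let $\delta(t)=(dt-d+1)^+$ be the smallest diagonal section, and put $c=1-\frac1d$. By Corollary~\ref{co:convex} and the definition of $\bd$,
$$\cc(x)=\min\Big\{M(x),\sum_i(x_i-c)^+\Big\},\qquad\bd(x)=\Big(\sum_i(x_i-c)\Big)^+.$$
Suppose that $g=\cc(x)-\bd(x)>0$ and that exactly $k$ coordinates of $x$ are smaller than $c$. Then
$$g\le\sum_i(x_i-c)^+\le\frac{d-k}d
\qquad\text{and}\qquad
g\le\sum_i(c-x_i)^+\le k\big(c-M(x)\big)\le k(c-g).$$
So $1\le k\le d-1$ and $g\le g_k=\min\{\frac{d-k}d,\frac{kc}{k+1}\}$. Equality holds if $k$ coordinates equal $c-\frac{g_k}k$ and the others equal $c+\frac{g_k}{d-k}$. Therefore
$$\mu_\delta=\max_{1\le k\le d-1}\min\Big\{1-\frac kd,\ \frac{k(d-1)}{(k+1)d}\Big\}.$$
This is $\frac14$, $\frac13$ and $\frac12$ for $d=2$, $3$ and $4$, and it is $1-d^{-1/2}$ whenever $d$ is a perfect square.
\end{example}

\end{document}
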